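\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
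\newcommand{\fN}{\mathfrak N}

\title[Flatness, Freeness, and Dimensions of $\Int(D)$]{Flatness, Freeness, and
Homological Dimensions of Integer-Valued Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Problem 19 of Cahen, Fontana, Frisch, and Glaz asks whether the ring
\(\Int(D)\) of integer-valued polynomials is always flat, or free, over \(D\).
Ma recently found a Noetherian domain for which it is neither. We determine how
far these properties can fail. The flat dimension \(m\) and projective
dimension \(n\) of \(\Int(D)\) satisfy \(m<n\), \(m=n=0\), or \(m=n=\infty\),
and every such pair occurs for an integrally closed domain. Moreover
\(\Int(D)\) is free whenever it is projective. We also characterize flatness
and freeness for all seminormal domains and all Mori domains. The two properties
differ: there is a one-dimensional B\'ezout domain of algebraic numbers over
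which \(\Int(D)\) is locally free but not free.
\end{abstract}

\maketitle

\section{Introduction}

For an integral domain \(D\) with field of fractions \(K\), put
\[
  \Int(D)=\{f\in K[X] : f(D)\subseteq D\}.
\]
Problem 19 of Cahen, Fontana, Frisch, and Glaz \cite{CFFG} consists of two
questions about this ring:

\begin{quote}
Must the \(D\)-module \(\Int(D)\) be flat? Must it be free?
\end{quote}

Freeness is classical for Dedekind domains \cite[Remark II.3.7]{CC}. Elliott
\cite[Theorem 1.2]{Elliott} proved local freeness when \(\fm D_\fm\) is
principal and \(\Int(D)_\fm=\Int(D_\fm)\) for all \(t\)-maximal ideals \(\fm\)
of finite index. Ma \cite{Ma} then answered both questions negatively, with a
one-dimensional Noetherian local domain \((D,M)\) for which
\(X^2+X\notin M\Int(D)\). Our first theorem gives the full extent of the
failure. We write \(\fd\) and \(\pd\) for flat and projective dimension.

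\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every domain \(D\), if \(\Int(D)\) is projective, then it is free.
\item Let \(m,n\in\{0,1,2,\dots,\infty\}\). There is a domain \(D\) with
\[
  \fd_D\Int(D)=m,\qquad \pd_D\Int(D)=n
\]
if and only if \(m<n\), or \(m=n=0\), or \(m=n=\infty\). In each case \(D\) can
be chosen integrally closed.
\item If \(D\) is Noetherian, then \(\Int(D)\) is free or has infinite flat
dimension. In particular the flat dimension is infinite in Ma's example.
\end{enumerate}
\end{theorem}

We next describe when the two questions have positive answers. From now on
\(D\) is not a field, and \(q\) denotes a power of a prime \(p\). Set
\[
  \fb_q=pD+\sum_{a\in D}(a^q-a)D,\qquad \fa_q=(\fb_q^{-1})^{-1},
\]
where \(I^{-1}=\{x\in K: xI\subseteq D\}\). As in \cite{CLT}, a prime \(\fm\)
is an \emph{int prime} if \(\Int(D)\not\subseteq D_\fm[X]\). We call \(D\)
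\emph{tame} if every int prime contains some \(\fa_q\). All seminormal domains
and all Mori domains are tame (Lemma~\ref{lem:tame}). This includes all
integrally closed domains and all Noetherian domains.

We call a local domain a \emph{branch} if its maximal ideal is finitely
generated and its completion at that ideal is a one-dimensional domain. A
branch need not be Noetherian.

\begin{theorem}\label{thm:free}
For a tame domain \(D\), the following are equivalent.
\begin{enumerate}
\item \(\Int(D)\) is free.
\item \(X^q-X\in\fa_q\Int(D)\) for every \(q\).
\item For every \(q\), the ideal \(\fa_q\) is finitely generated, and \(D_\fm\)
      is a branch for each prime \(\fm\supseteq\fa_q\).
\end{enumerate}
If \(D\) is integrally closed, they hold if and only if every \(\fa_q\) is
invertible. If \(D\) is Mori, they hold if and only if \(\Int(D)\) is flat.
\end{theorem}

For instance, \(\Int(D)\) is free for \(\F_2[[T^2,T^3]]\) and for
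\(\F_2+T\F_4[[T]]\), contrary to \cite[Conjectures 2.15 and 2.17]{Elliott}.

Call a maximal ideal \(\fm\), with residue field \(k\), \emph{\(q\)-admissible}
if
\begin{itemize}
\item \(D_\fm\) is a branch;
\item \(\fb_q\subseteq I\subseteq\fm\) for some finitely generated ideal \(I\);
\item \([\F_q:k]\) is prime to \([l:k]\), where \(l\) is the residue field of
      the normalization of \(\widehat{D_\fm}\).
\end{itemize}
Call it \emph{admissible} if it is \(q\)-admissible for some \(q\).

\begin{theorem}\label{thm:flat}
Let \(D\) be seminormal or Mori. Then \(\Int(D)\) is flat if and only if, for
every int prime \(\fm\), either \(\fm D_\fm\) is principal or \(\fm\) is
admissible. If \(D\) is integrally closed, then \(\Int(D)\) is flat if and only
if \(\fm D_\fm\) is principal for every int prime \(\fm\).
\end{theorem}

Neither criterion assumes that \(\Int\) commutes with localization. Unlike
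Theorem~\ref{thm:main}(1) and (2), however, they do not cover all domains.
Proposition~\ref{prop:wild} shows that Theorem~\ref{thm:free} is false without
tameness, and Corollary~\ref{cor:reduced} gives a version valid for every
domain.

\section{Int Primes and Elliott's Argument}

Write \(B=\Int(D)\). We use the following elementary facts freely.
\begin{enumerate}
\item[(a)] The ring \(D/\fb_q\) satisfies \(x^q=x\). Hence every ideal
\(I\supseteq\fb_q\) is radical, and every prime \(\fn\supseteq I\) is maximal,
with \(D/\fn\subseteq\F_q\) and \(ID_\fn=\fn D_\fn\).
\item[(b)] An inclusion \(xI_1\cdots I_r\subseteq D\), with \(x\in K\), remains
true when each \(I_i\) is replaced by \((I_i^{-1})^{-1}\).
\item[(c)] If \(x\notin D_\fm\) and \(xI^j\subseteq D_\fm\) for some \(j\),
then \(yI\subseteq D_\fm\) for some \(y\in K\setminus D_\fm\). (Take \(j\)
minimal and \(y\in xI^{j-1}\).)
\item[(d)] \(B\) is closed under composition, and
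\(\Int(S)\subseteq\Int(S_\fp)\) for every domain \(S\) and prime \(\fp\)
\cite[Proposition I.2.2]{CC}.
\end{enumerate}

Put \(\Delta_d(X)=\prod_{0\le i<j\le d}(X^j-X^i)\). For \(a\in D\), Cramer's
rule shows that on polynomials of degree at most \(d\),
\begin{equation}\label{eq:cramer}
\begin{gathered}
\text{\(\Delta_d(a)\) times any coefficient functional is a \(D\)-linear}\\
\text{combination of the evaluations at \(1,a,\dots,a^d\).}
\end{gathered}
\end{equation}
If \(a\) lies in a prime \(\fm\), then \(\Delta_d(a)\) is a unit of \(D_\fm\)
times a power of \(a\) whose exponent depends only on \(d\). The next lemma is
the usual Vandermonde argument; compare \cite[Chapter I]{CC} and \cite{CLT}.

\begin{lemma}\label{lem:vdm}
Let \(\fm\) be a prime of \(D\), and let \(f\in B\) have degree at most \(d\).
\begin{enumerate}
\item If \(|D/\fm|>d\), the coefficients of \(f\) are \(D_\fm\)-linear
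combinations of its values. Thus int primes are maximal and of finite index.
\item If \(c\in\fm\), then \(c^Nf\in D_\fm[X]\) for some \(N\).
\item If \(\fm\) is an int prime, there are \(q\), \(N\ge1\), and
\(x\in K\setminus D_\fm\) such that \(xg^N\in D\) for all \(g\) in
\(G_q=\{p\}\cup\{a^q-a:a\in D\}\). In particular \(\fb_q\subseteq\fm\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), interpolate at \(d+1\) points that are distinct modulo \(\fm\). Part
(2) follows from \eqref{eq:cramer}.

For (3), choose \(f\) with a coefficient \(x\notin D_\fm\), so that
\(x\Delta_d(D)\subseteq D\). Let \(p\) be the characteristic of \(D/\fm\), and
write the positive integer \(\Delta_d(2)\) as \(p^es\) with \(p\nmid s\). After
replacing \(x\) by \(sx\), we have \(xp^e\in D\). Choose \(q\) so that
\(\Delta_d\) splits over \(\F_q\). Then
\((X^q-X)^N\in(p^e,\Delta_d)\Z[X]\) for large \(N\), and (3) follows.
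\end{proof}

Recall that \(D\) is \emph{seminormal} if it contains every \(z\in K\) all of
whose large powers lie in \(D\). It is \emph{Mori} if its divisorial ideals
satisfy the ascending chain condition. In that case every generating set of a
nonzero fractional ideal \(J\) has a finite subset generating a fractional
ideal \(J_0\) with \(J_0^{-1}=J^{-1}\).

\begin{lemma}\label{lem:tame}
Let \(D\) be seminormal or Mori, and let \(\fm,x,q\) be as in
Lemma~\ref{lem:vdm}(3). Then \(x\fa_q^j\subseteq D\) for some \(j\). Hence
\(\fa_q\subseteq\fm\), and \(D\) is tame.
\end{lemma}

\begin{proof}
Suppose \(D\) is seminormal. Let \(z=xg_1\cdots g_{2N}\) with \(g_i\in G_q\).
For \(n\ge N\) we have \(2N\lfloor n/N\rfloor\ge n\), so \(z^n\in D\). Thus
\(z\in D\), and \(x\fb_q^{2N}\subseteq D\). If \(D\) is Mori, a finite subset
of \(G_q\) generates an ideal \(I\) with \(I^{-1}=\fb_q^{-1}\), and
\(xI^j\subseteq D\) for large \(j\). In both cases apply (b).
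\end{proof}

The following is a form of the argument behind Elliott's criterion
\cite[Proposition 2.13]{Elliott}.

\begin{lemma}\label{lem:elliott}
\leavevmode
\begin{enumerate}
\item Suppose \(B\) is flat, \(x\in K\setminus D_\fm\), and \(f,xf\in B\). Then
\(f\in\fm B\).
\item Suppose \(B\) is projective, or \(B\) is flat and \(D\) is Mori. Then
\(X^q-X\in\fa_qB\) for every \(q\).
\end{enumerate}
\end{lemma}

\begin{proof}
Flat extension preserves finite intersections of fractional ideals. In (1) this
gives \(f\in(D\cap x^{-1}D)B\subseteq\fm B\).

For (2), note that \(x(X^q-X)\in B\) for all \(x\in\fb_q^{-1}\). If \(D\) is
Mori, then \(\fa_q\) is the intersection of finitely many of the corresponding
\(x^{-1}D\), and the same argument applies. In general every
\(\lambda\in\Hom_D(B,D)\) satisfies \(\fb_q^{-1}\lambda(X^q-X)\subseteq D\),
that is, \(\lambda(X^q-X)\in\fa_q\). If \(B\) is projective, apply this to a
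dual basis.
\end{proof}

\section{The Test Polynomial}

Following \cite{Elliott,Ma}, we study the condition \(X^q-X\in\fm B\). We begin
with some remarks on branches.

Let \((S,\fn)\) be a local domain with \(\fn\) nonzero and finitely generated.
Then \(\widehat S\) is Noetherian and \(\widehat S/\fn^j\widehat S=S/\fn^j\)
\cite[Tags 05GG, 05GH]{Stacks}. Nakayama's lemma gives \(\fn^j\ne\fn^{j+1}\),
so \(\dim\widehat S\ge1\). In particular \(S\) is a branch if \(\fn\) is
principal.

A \emph{parameter} of a branch \(S\) is an element \(c\in\fn\) with nonzero
image in \(\widehat S\). Then \(\fn^j\subseteq cS+\fn^{j+1}\) for some \(j\).
Nakayama's lemma, applied to \(c\) and to its powers, gives
\begin{equation}\label{eq:param}
  \fn^j\subseteq cS,\qquad S/cS=\widehat S/c\widehat S,\qquad
  S[1/c]/S\cong\widehat S[1/c]/\widehat S .
\end{equation}

When \(D_\fm\) is a branch with finite residue field \(k\), we write
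\(R=D_\fm\) and \(A=\widehat R\). The normalization \(V\) of \(A\) is a
complete DVR, finite over \(A\), with residue field \(l\). For a finite
extension \(k'/k\), let \(A_{k'}\) be the finite \'etale local \(A\)-algebra
with residue field \(k'\). It is a domain exactly when \(A_{k'}\otimes_AV\) is,
that is, when \(k'\otimes_kl\) is a field. Therefore
\begin{equation}\label{eq:coprime}
  A_{k'}\text{ is a domain}\iff\gcd([k':k],[l:k])=1 .
\end{equation}

\begin{lemma}\label{lem:branch}
Let \((S,\fn)\) be a local domain with \(X^q-X\in\fn\Int(S)\). Then \(S\) is a
branch.
\end{lemma}

\begin{proof}
Write \(X^q-X=\sum_{i=1}^r\pi_ih_i\) with \(\pi_i\in\fn\) and
\(h_i\in\Int(S)\). Subtracting the values at \(0\), we may assume \(h_i(0)=0\).
For \(a\in\fn\), the element \(a^q-a\) is a unit multiple of \(a\). Hence
\(\fn=(\pi_1,\dots,\pi_r)\ne0\).

By Lemma~\ref{lem:vdm}(2) there is \(N\) with \(\fn^Nh_i\subseteq S[X]\) for
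all \(i\). Thus \(a-b\in\fn^{N+j}\) implies \(h_i(a)-h_i(b)\in\fn^j\), and
\(h_i\) induces a continuous map \(\widehat S\to\widehat S\). By continuity,
for \(u\in\widehat S\) and \(t\in\fn^N\),
\[
  u^q-u=\sum_i\pi_ih_i(u),\qquad t\,h_i(u)=(th_i)(u)\in u\widehat S .
\]
Let \(\fp\) be a nonmaximal prime of \(\widehat S\), and let \(u\in\fp\). The
second formula gives \(h_i(u)\in\fp\), and the first then gives
\(u\in\fn\fp\). So \(\fp=\fn\fp\), whence \(\fp=0\). Since
\(\dim\widehat S\ge1\), the ring \(\widehat S\) is a one-dimensional domain.
\end{proof}

We also need a standard test for flatness.

\begin{lemma}\label{lem:ctest}
Let \(R\) be a domain, \(0\ne c\in R\), and \(M\) a torsion-free \(R\)-module.
If \(M/cM\) is flat over \(R/cR\) and \(M[1/c]\) is flat over \(R[1/c]\), then
\(M\) is flat.
\end{lemma}

\begin{proof}
The functors \(\Tor_i^R(M,-)\), \(i\ge1\), vanish on \(R[1/c]\)-modules. They
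vanish on modules killed by \(c\), hence on all \(c\)-power torsion modules.
For any module \(N\), the kernel and cokernel of \(N\to N[1/c]\) are of the
latter kind.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let \(\fm\) be a maximal ideal with \(p\in\fm\) and \(X^q-X\in\fm B\). Then
\(B/\fm B\) satisfies \(x^q=x\), and \(R=D_\fm\) is a branch. If \(\fN\) is a
prime of \(B\) over \(\fm\), then \(S=B_\fN\) is a branch with maximal ideal
\(\fm S\) and residue field \(k'\subseteq\F_q\). There is a surjection of
\(A\)-algebras \(A_{k'}\to\widehat S\), which is bijective if and only if \(S\)
is flat over \(R\).
\end{lemma}

\begin{proof}
Substituting \(f\in B\) for \(X\) gives \(f^q-f\in\fm B\). So the local ring
\(S/\fm S\) is a subfield of \(\F_q\). By (d), every polynomial in \(B\) maps
\(R\) into \(R\) and \(S\) into \(S\). Both rings are therefore branches, by
Lemma~\ref{lem:branch}. Hensel's lemma provides a map
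\(A_{k'}\to\widehat S\). It is onto modulo \(\fm\), hence onto.

If \(S\) is flat, then \(S/\fm^jS\) is free of rank \([k':k]\) over
\(R/\fm^jR\) for all \(j\), so the map is bijective. Conversely, suppose it is
bijective. A parameter \(c\) of \(R\) is then a parameter of \(S\), and
\(S/cS=A_{k'}/cA_{k'}\) is free over \(R/cR\). By Lemma~\ref{lem:vdm}(2),
\(S[1/c]\) is a localization of \(R[1/c][X]\). Now apply
Lemma~\ref{lem:ctest}.
\end{proof}

\begin{proposition}\label{prop:adm}
Let \(\fm\) be a maximal ideal of an arbitrary domain \(D\).
\begin{enumerate}
\item If \(\fm\) is \(q\)-admissible, then \(X^q-X\in\fm B\) and \(B_\fm\) is
flat.
\item If \(B_\fm\) is flat, \(p\in\fm\), and \(X^q-X\in\fm B\), then \(\fm\) is
admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let \(\fb_q\subseteq I=(\pi_1,\dots,\pi_r)\subseteq\fm\). Since
\(IR=\fm R\), we may assume that \(c=\pi_1\) is a parameter. By
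\eqref{eq:coprime}, \(A'=A_{\F_q}\) is a complete one-dimensional domain. Thus
\(A'[1/c]\) is a local field, in which \(A'\) and \(cA'\) are compact and open.
Choose locally constant functions \(\varphi_i\colon A'\to A'\) such that
\[
  a^q-a\equiv\sum_{i\ge2}\pi_i\varphi_i(a)\pmod{cA'}\qquad(a\in A').
\]
On a compact subset of a nonarchimedean local field, every continuous function
with values in the field is a uniform limit of polynomials
\cite{Kaplansky}; see \cite[Chapter III]{CC} for its use in this subject.
Approximating the \(\varphi_i\) modulo \(cA'\), we obtain
\begin{equation}\label{eq:decomp}
  X^q-X=\sum_{i=1}^r\pi_ih_i
\end{equation}
with all \(h_i\in\Int(A')\).

The Galois group of \(A'/A\) preserves \(\Int(A')\). Take \(\theta\in A'\) of
trace \(1\) and replace \(h_i\) by \(\sum_\sigma\sigma(\theta h_i)\). Then
\(h_i\in A[1/c][X]\). By \eqref{eq:param}, after changing \(h_2,\dots,h_r\) by
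elements of \(cA[X]\), we can lift them to \(R[1/c][X]\). Defining \(h_1\) by
\eqref{eq:decomp}, we get a solution of \eqref{eq:decomp} in \(R[1/c][X]\)
whose image lies in \(\Int(A')\).

We claim that every \(h\in R[1/c][X]\) with image in \(\Int(A')\) belongs to
\(B_\fm\). We may assume \(h=g/b\), with \(g\in D[X]\) and \(b\) a positive
power of \(c\). Put \(D'=D[Y]/(Y^q-Y)\). The ring \(D'_\fm/bD'_\fm\) embeds in
\[
  (A'/bA')[Y]/(Y^q-Y)\cong(A'/bA')^q,
\]
on which \(g\) vanishes identically. Hence \(g(D')\subseteq bD'_\fm\). Choose
\(j\) with \(I^j\subseteq bR\), and consider the finite set
\[
  \mathcal E=\Bigl\{\sum_{|\alpha|<j}\epsilon_\alpha
  \pi_1^{\alpha_1}\cdots\pi_r^{\alpha_r} :
  \epsilon_\alpha\in\{0,Y,\dots,Y^{q-1}\}\Bigr\}\subseteq D'.
\]
There is \(s\in D\setminus\fm\) with \(sI^j\subseteq bD\) and
\(sg(\mathcal E)\subseteq bD'\).

Let \(\fn\) be any maximal ideal. If \(I\not\subseteq\fn\), then
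\(s\in bD_\fn\). If \(I\subseteq\fn\), map \(D'\) to \(D/\fn^j\) by sending
\(Y\) to a root of \(Y^q-Y\) that lifts a generator of \((D/\fn)^\times\). By
(a), \(\mathcal E\) maps onto \(D/\fn^j\), so
\(sg(D)\subseteq bD_\fn+I^jD_\fn\). In both cases \(s^2g(D)\subseteq bD_\fn\).
Thus \(s^2h\in B\), proving the claim. Since \(B/\fm B=B_\fm/\fm B_\fm\), we
conclude that \(X^q-X\in\fm B\).

In Lemma~\ref{lem:fibre}, each \(A_{k'}\) is now a one-dimensional domain, so
each surjection \(A_{k'}\to\widehat S\) is bijective. Hence \(B_\fm\) is flat
at the primes over \(\fm\). It is flat at its other primes by
Lemma~\ref{lem:vdm}(1).

(2) Let \(\F_{q'}\) be the compositum of the residue fields \(k'\) of
\(B/\fm B\). By Lemma~\ref{lem:fibre}, each \(A_{k'}\) is a domain. So
\([\F_{q'}:k]\) is prime to \([l:k]\), by \eqref{eq:coprime}. Since
\(B/\fm B\) is reduced, \(X^{q'}-X\in IB\) for some finitely generated
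\(I\subseteq\fm\) containing \(p\). Evaluating on \(D\) gives
\(\fb_{q'}\subseteq I\).
\end{proof}

\section{The Flatness Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The conditions are sufficient over any domain. If \(\fm\) is not an int prime,
then \(B_\fm=D_\fm[X]\). If \(\fm D_\fm\) is principal, then \(B_\fm\) is flat
by Lemmas~\ref{lem:vdm}(2) and~\ref{lem:ctest}. If \(\fm\) is admissible, use
Proposition~\ref{prop:adm}(1).

Conversely, let \(B\) be flat, let \(\fm\) be an int prime, and put
\(R=D_\fm\). If \(D\) is Mori, then \(\fm\) is admissible by
Lemmas~\ref{lem:tame} and~\ref{lem:elliott}(2) and
Proposition~\ref{prop:adm}(2).

Suppose \(D\) is seminormal and \(\fm R\) is not principal. Take \(x,q,N\) as
in Lemma~\ref{lem:vdm}(3). By Lemma~\ref{lem:elliott}(1),
\((X^q-X)^N\in IB\) for a finitely generated \(I\subseteq\fm\). Hence
\[
  (a^q-a)^N\in I\qquad(a\in D).
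\]
Lemma~\ref{lem:tame}, (a), and (c) provide \(y\in K\setminus R\) with
\(y\fm R\subseteq R\). As \(\fm R\) is not principal,
\(y\fm R\subseteq\fm R\). So every power of \(y\) multiplies \(I\) into \(R\).
After multiplying \(y\) by an element of \(D\setminus\fm\), we have
\(y^NI+y^{N+1}I\subseteq D\).

For \(a\in D\), put \(z=y(a^q-a)\). Then \(z^N,z^{N+1}\in D\), so \(z\in D\) by
seminormality. Thus \(y(X^q-X)\in B\), and Lemma~\ref{lem:elliott}(1) gives
\(X^q-X\in\fm B\). By Proposition~\ref{prop:adm}(2), \(\fm\) is admissible.

In this situation \(\fm R\) is finitely generated, so \(y\) is integral over
\(R\). The situation therefore cannot occur when \(D\) is integrally closed.
\end{proof}

\section{The Freeness Criterion}

\begin{proposition}\label{prop:projfree}
Over any domain, if \(B\) is projective, then it is free.
\end{proposition}

\begin{proof}
Take a dual basis \((\lambda_i,b_i)\). A functional is determined by its values
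on the monomials, so we may take the index set to be \(\N\). Fix \(N\), and for
\(f\in B\) let \(J(f)\) be the finitely generated ideal
\(\sum_{i>N}\lambda_i(f)D\). We first find \(f\) with \(J(f)=D\).

Choose \(d\ge1\) larger than \(\deg b_i\) for all \(i\le N\). Let \(Z_e\) be the
set of primes of index at most \(e\). It is the spectrum of the von Neumann
regular ring \(D/\bigcap_{q\le e}\fb_q\). If \(f\in B\) has degree at most
\(e\) and its coefficient of \(X^d\) is \(1\), then
\begin{equation}\label{eq:large}
  J(f)\not\subseteq\fp\qquad\text{for all primes }\fp\notin Z_e .
\end{equation}
Otherwise \(f-\sum_{i\le N}\lambda_i(f)b_i\) would have all its values in
\(\fp\) and a coefficient equal to \(1\), against Lemma~\ref{lem:vdm}(1). In
particular the set \(Z\) of primes containing \(J(X^d)\) lies in \(Z_d\). It is
open and closed in \(Z_e\) for every \(e\ge d\). We may assume
\(Z\ne\emptyset\).

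Let \(\fm\in Z\) and \(\bar B=B/\fm B\). The space \(\bar B\) is
infinite-dimensional, because \(B_\fm\) is free of infinite rank. It is the sum
of \(X^{d+1}\bar B\) and \((X+1)^{d+1}\bar B\), which are isomorphic by
translation. So \(X^{d+1}\bar B\) does not lie in the span of
\(b_0,\dots,b_N\), and \(J(X^{d+1}h)\not\subseteq\fm\) for some \(h\in B\).
This condition is open in \(\fm\). Patching along a finite partition of \(Z\)
into open and closed sets, we obtain one \(h\) that works for all
\(\fm\in Z\).

Put \(e=d+1+\deg h\). Choose \(\epsilon\in D\) congruent to \(1\) at the primes
of \(Z\) and to \(0\) at those of \(Z_e\setminus Z\). For
\(f=X^d+\epsilon X^{d+1}h\), no prime of \(Z_e\) contains \(J(f)\). By
\eqref{eq:large}, \(J(f)=D\).

Now let \(N\) vary. We obtain recursively integers \(N_0<N_1<\cdots\), elements
\(f_n\in B\), and combinations \(\mu_n\) of the \(\lambda_i\) with \(i>N_n\),
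such that \(\mu_n(f_n)=1\) and \(\mu_n(f_j)=0\) for \(j<n\). The \(\mu_n\)
define a surjection \(B\to D^{(\N)}\). Hence \(B\cong B'\oplus D^{(\N)}\) with
\(B'\) countably generated and projective. This module is free by Eilenberg's
swindle; see \cite{Bass}.
\end{proof}

For \(f\in B\), put \(B^*(f)=\{\lambda(f):\lambda\in\Hom_D(B,D)\}\). The
hypothesis of the next lemma says that \(B\) is a trace module in the sense of
Ohm and Rush \cite{OhmRush}, and the argument is standard.

\begin{lemma}\label{lem:trace}
If \(f\in B^*(f)B\) for all \(f\in B\), then \(B\) is projective.
\end{lemma}

\begin{proof}
Put \(\psi_{-1}=\mathrm{id}\). Given \(\psi_{n-1}\), choose a finite sum
\(\phi_n=\sum_i\lambda_{ni}(\cdot)b_{ni}\) that fixes \(\psi_{n-1}(X^n)\), and
put \(\psi_n=(\mathrm{id}-\phi_n)\psi_{n-1}\). Then \(\psi_n\) kills
\(1,X,\dots,X^n\), hence every element of \(B\) of degree at most \(n\). So
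\((\lambda_{ni}\psi_{n-1},b_{ni})_{n,i}\) is a dual basis.
\end{proof}

In the next three lemmas we assume condition (3) of Theorem~\ref{thm:free}. Let
\(C_q\) be the set of primes that contain \(\fa_q\) but no \(\fa_{q'}\) with
\(q'<q\). Fix \(\fm\in C_q\), put \(R=D_\fm\), and choose a parameter
\(c\in\fa_q\) of \(R\). The difficulty is that \(D/\fm\) may be smaller than
\(\F_q\). Call a prime \(\fn\supseteq\fa_q\) \emph{full} if \(|D/\fn|=q\).

\begin{lemma}\label{lem:detect}
Let \(x\in R[1/c]\). If \(x\in D_\fn\) for all full \(\fn\) in some Zariski
neighborhood of \(\fm\), then \(x\in R\).
\end{lemma}

\begin{proof}
We may multiply \(x\) by elements of \(D\setminus\fm\). Since \(\fa_q\) is
finitely generated, \eqref{eq:param} lets us assume \(x\fa_q^j\subseteq D\).
Take the neighborhood of the form \(\{\fn:s\notin\fn\}\), and replace \(x\) by
\(s^jx\). By (a), we now have \(x\in D_\fn\) for every full \(\fn\), and also
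whenever \(\fn\not\supseteq\fa_q\).

Every remaining maximal ideal \(\fn\) contains \(\fb=\prod_{q'<q}\fb_{q'}\), so
that \(\fb D_\fn\subseteq\fa_qD_\fn\). Hence \(x\fb^j\subseteq D\). By (b),
\(x\prod_{q'<q}\fa_{q'}^j\subseteq D\), and this product of ideals is not
contained in \(\fm\).
\end{proof}

\begin{lemma}\label{lem:isadm}
The ideal \(\fm\) is \(q\)-admissible.
\end{lemma}

\begin{proof}
Only the coprimality is in question. It suffices to show that every
\(\zeta\in V\) with \(\zeta^q=\zeta\) lies in \(A\), for then
\(l\cap\F_q=k\). Replace \(c\) by a power such that \(cV\subseteq A\). Choose
\(x\in c^{-1}R\) whose image lies in \(\zeta+c^qA\). The image of \(x^q-x\)
lies in \(c^qV\subseteq c^{q-1}A\), so \(x^q-x\in c^{q-1}R\) by
\eqref{eq:param}. Thus, for some \(j\) and all \(\fn\) near \(\fm\),
\[
  cx\in D_\fn,\qquad x^q-x\in c^{q-1}D_\fn,\qquad \fa_q^j\subseteq cD_\fn .
\]

Let such an \(\fn\) be full. Then \(c\) is a parameter of the branch
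\(D_\fn\). Let \(\Omega=\widehat{D_\fn}\), and let \(\xi\) be the image of
\(x\) in \(\Omega[1/c]\). The domain \(T=\Omega[\xi]\) is spanned by
\(1,\xi,\dots,\xi^{q-1}\). Hence \(c^{q-1}T\subseteq\Omega\), and \(T\) is
local because \(\Omega\) is complete. We have
\(\xi^q-\xi=\prod_i(\xi-\zeta_i)\), where the \(\zeta_i\in\Omega\) have
distinct residues. At most one factor is a nonunit of \(T\). So for some \(i\),
\[
  \xi-\zeta_i\in(\xi^q-\xi)T\subseteq c^{q-1}T\subseteq\Omega .
\]
By \eqref{eq:param}, \(x\in D_\fn\). Lemma~\ref{lem:detect} now gives
\(x\in R\), and so \(\zeta\in A\).
\end{proof}

Put \(D'=D[Y]/(Y^q-Y)\). For \(e\in D'\), the coordinates of \(f(e)\) in the
basis \(1,Y,\dots,Y^{q-1}\) are \(K\)-linear forms in \(f\in K[X]\). Let
\(\Lambda_q\) be the \(D\)-module generated by all these forms, and put
\(\Lambda_q(f)=\{\lambda(f):\lambda\in\Lambda_q\}\).

\begin{lemma}\label{lem:forms}
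For \(f\in B\), one has \(\Lambda_q(f)\subseteq R\) and
\(f\in\Lambda_q(f)B_\fm\).
\end{lemma}

\begin{proof}
Let \(\fn\) be full, and let \(b\) be a parameter of \(D_\fn\) with
\(bf\in D_\fn[X]\). The polynomial \(bf\) vanishes identically on
\(D'_\fn/bD'_\fn\cong(D_\fn/bD_\fn)^q\). Hence
\(\Lambda_q(f)\subseteq D_\fn\). Also \(\Lambda_q(f)\subseteq R[1/c]\) by
Lemma~\ref{lem:vdm}(2). So Lemma~\ref{lem:detect} gives the first assertion.

Put \(J=\Lambda_q(f)R\). By \eqref{eq:cramer}, there is a positive power \(b\)
of \(c\) such that \(bf=\sum_i\beta_iX^i\) with all \(\beta_i\in J\). We show
that \(f\in JS\) for the localization \(S\) of \(B_\fm\) at any prime. If the
prime does not lie over \(\fm\), then \(b\) is a unit of \(S\) and we are done.

Otherwise Lemma~\ref{lem:fibre} applies, by Lemma~\ref{lem:isadm} and
Proposition~\ref{prop:adm}(1). The maximal ideal of \(S/bS\) is nilpotent and
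generated by \(\fm\), and its residue field lies in \(\F_q\). So there is a
surjection of \(D\)-algebras \(D'\to S/bS\). Let \(e\in D'\) map to the class
of \(X\). The element \(\sum_i\beta_i\otimes e^i\) of
\(J\otimes_DD'\cong J^{\oplus q}\) has the same coordinates as \(bf(e)\), so it
lies in \(b(J\otimes_DD')\). Its image \(\sum_i\beta_i\otimes X^i\) in
\(J\otimes_DS/bS\) is therefore zero. Hence \(bf\in bJS\), and \(f\in JS\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Lemma~\ref{lem:elliott}(2) shows that (1) implies (2).

Assume (2). Choose a finitely generated \(I\subseteq\fa_q\) with \(p\in I\) and
\(X^q-X\in IB\). Then \(\fb_q\subseteq I\). Let \(\fm\supseteq I\) be prime. By
Lemma~\ref{lem:fibre}, \(D_\fm\) is a branch. By \eqref{eq:param} and (c),
there is \(y\notin D_\fm\) with \(yI\subseteq D_\fm\). Since \(I\) is finitely
generated, we may assume \(yI\subseteq D\). Then \(y\fa_q\subseteq D\) by (b),
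so \(\fa_q\subseteq\fm\). As \(I\) is radical, \(I=\fa_q\). This proves (3).

Assume (3). The forms in \(\Lambda_q\) need not map \(B\) into \(D\), so we glue
them degree by degree. Let \(M_d\cong D^{d+1}\) be the \(D\)-span of the
coefficient functionals on polynomials of degree at most \(d\). Let
\(\Lambda_{q,d}\subseteq M_d\) be the restriction of \(\Lambda_q\). Evaluation
at \(Y\) shows that \(\Lambda_{q,d}=M_d\) when \(q>d\).

Since the \(\fa_{q'}\) are finitely generated, \(C_q\) is exactly the set of
primes containing \(\mathfrak c_q=(\fa_q:_D\prod_{q'<q}\fa_{q'})\). Apply
\eqref{eq:cramer} to finitely many generators of each \(\fa_q\), \(q\le d\).
This gives \(j\), depending on \(d\), such that
\(\fm^j(M_d)_\fm\subseteq(\Lambda_{q,d})_\fm\) for all \(q\le d\) and
\(\fm\in C_q\). Put
\[
  N_d=M_d\cap\bigcap_{q\le d}\bigl(\Lambda_{q,d}+\mathfrak c_q^jM_d\bigr).
\]
The sets \(C_q\) are disjoint. So for every maximal ideal \(\fm\),
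\begin{equation}\label{eq:glue}
  (N_d)_\fm=
  \begin{cases}
    (\Lambda_{q,d})_\fm&\text{if }\fm\in C_q,\\
    (M_d)_\fm&\text{if \(\fm\) lies in no }C_q .
  \end{cases}
\end{equation}

It follows that restriction maps \(N_{d+1}\) onto \(N_d\). Hence every element
of \(N_d\) extends to a form \(\lambda\) on \(K[X]\) whose restriction lies in
\(N_e\) for all \(e\ge d\). We have \(\lambda(B)\subseteq D_\fm\) for every
maximal \(\fm\). In the first case of \eqref{eq:glue} this is
Lemma~\ref{lem:forms}, and in the second it is tameness. Thus
\(\lambda(B)\subseteq D\).

Let \(f\in B\) have degree at most \(d\). We have shown that
\(N_d(f)\subseteq B^*(f)\). By \eqref{eq:glue} and Lemma~\ref{lem:forms},
\(f\in N_d(f)B_\fm\) for every maximal \(\fm\). So \(f\in B^*(f)B\), and \(B\)
is free by Lemma~\ref{lem:trace} and Proposition~\ref{prop:projfree}.

The assertion on Mori domains follows from Lemma~\ref{lem:elliott}(2). Finally,
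let \((S,\fn)\) be an integrally closed branch. By \eqref{eq:param} and (c),
\(y\fn\subseteq S\) for some \(y\notin S\). Since \(y\) is not integral,
\(y\fn=S\). So an integrally closed local domain is a branch exactly when its
maximal ideal is nonzero and principal. For integrally closed \(D\), condition
(3) thus says that every \(\fa_q\) is finitely generated and locally principal,
that is, invertible.
\end{proof}

\begin{corollary}\label{cor:reduced}
Let \(D\) be any domain. Then \(B\) is free and \(B/\fm B\) is reduced for all
maximal \(\fm\) if and only if \(D\) is tame and satisfies condition (3) of
Theorem~\ref{thm:free}.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:free} and Lemma~\ref{lem:fibre}. For
necessity we only have to prove tameness. Let \(\fm\) be an int prime. By
Lemmas~\ref{lem:vdm}(3) and~\ref{lem:elliott}(1) and reducedness,
\(X^q-X\in IB\) for some \(q\) and some finitely generated \(I\subseteq\fm\)
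containing \(p\). The proof that (2) implies (3) then gives
\(\fa_q\subseteq\fm\).
\end{proof}

\section{The Explicit Domains}

Our first domain is a tower of number rings, of the kind used by Gilmer
\cite{Gilmer}; see also \cite[Section VI.4]{CC}.

\begin{proposition}\label{prop:tower}
There is a B\'ezout domain \(D\) of algebraic numbers, all of whose
localizations at maximal ideals are DVRs with residue field \(\F_2\), such that
\(\Int(D)\) is locally free but not projective.
\end{proposition}

\begin{proof}
Start with \(K_0=\Q\) and \(\fp_0=(2)\). By weak approximation, choose
successive quadratic extensions \(K_{i+1}/K_i\) in which \(\fq_i\) ramifies (if
\(i\ge1\)) and all other primes over \(2\) split. Here \(\fp_{i+1}\) and
\(\fq_{i+1}\) denote the two primes over \(\fp_i\). The integral closure
\(D_i\) of \(\Z_{(2)}\) in \(K_i\) is a PID, so \(D=\bigcup_iD_i\) is B\'ezout.

A compatible sequence of primes contains at most one \(\fq_i\). Hence each
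\(D_\fm\) is a DVR with residue field \(\F_2\). In each degree, the leading
coefficients of \(B_\fm\) form a fractional ideal of \(D_\fm\), which is
principal. So \(B_\fm\) is free.

If \(B\) were projective, Proposition~\ref{prop:projfree} and
Theorem~\ref{thm:free} would give \(\fa_2=aD\), with \(a\in D_i\) for some
\(i\ge1\). Let \(\varpi\) generate the prime of \(D_{i+1}\) over \(\fq_i\).
That prime splits completely from then on, so \(D/\varpi D\) is Boolean and
\(\fa_2\subseteq\varpi D\). By (a), \(a\) is a uniformizer at every maximal
ideal containing \(\varpi\). But the elements of \(K_i^\times\) have even
valuation there.
\end{proof}

To prescribe dimensions, put \(\kappa_r=\aleph_r\) for finite \(r\ge0\), and
\(\kappa_\infty=\aleph_{\omega+1}\). The next lemma and its method are due to
Osofsky \cite{Osofsky67,Osofsky68}. We include the argument in the form we
need.

\begin{lemma}\label{lem:osofsky}
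Let \(J\) be the union of a strictly increasing chain
\((J_\alpha)_{\alpha<\kappa_r}\) of nonzero principal fractional ideals of a
domain. Then \(\pd J=r+1\).
\end{lemma}

\begin{proof}
For finite \(r\), a direct limit of projective modules over a directed set of
cardinality at most \(\aleph_r\) has projective dimension at most \(r+1\)
\cite{Osofsky68}. It remains to show, by induction on finite \(r\), that
\(\pd J>r\) whenever the length \(\kappa\) of the chain has cofinality at least
\(\aleph_r\). We may assume that \(\kappa\) is a regular cardinal. For \(r=0\),
recall that a projective module of rank one over a domain is finitely
generated.

Let \(r\ge1\), and suppose \(\pd J\le r\). The modules
\(P_i=\bigoplus_{\alpha_0<\dots<\alpha_i}J_{\alpha_0}\), with the simplicial
differential \(\partial\), form the standard free resolution of the direct
limit \(J\). The subcomplex \(P^\beta\) with all indices below \(\beta\)
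resolves \(J'=\bigcup_{\alpha<\beta}J_\alpha\). Since \(\pd J\le r\), there is
\(\sigma\colon P_r\to P_{r+1}\) with \(\partial\sigma\partial=\partial\) on
\(P_{r+1}\).

The ordinals \(\beta\) with \(\sigma(P_r^\beta)\subseteq P_{r+1}^\beta\) form a
closed unbounded subset of \(\kappa\). Choose one of cofinality
\(\aleph_{r-1}\). Then \(\sigma\) descends to the free resolution
\(P/P^\beta\), so \(\pd J/J'\le r\). Also \(\pd J/J_\beta\le r\). Hence
\(\pd J_\beta/J'\le r\) and \(\pd J'\le r-1\), contrary to the inductive
hypothesis.
\end{proof}

\begin{proposition}\label{prop:flatex}
For \(0\le r\le\infty\), there is an integrally closed domain \(D\) such that
\(\Int(D)\) is flat of projective dimension \(r+1\).
\end{proposition}

\begin{proof}
There is an integrally closed domain \(E\supseteq\Z_{(2)}\), with \(E/2E\)
Boolean, containing elements \(u_\alpha\), \(\alpha<\kappa_r\), such that
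\[
  2E+u_\alpha^2E=u_\alpha E,\qquad
  u_\beta E\subsetneq u_\alpha E\quad(\alpha<\beta).
\]
Indeed, these requirements are first-order. Finitely many of them are met in
the integral closure of \(\Z_{(2)}\) in a number field of large degree in which
\(2\) splits completely, by taking partial products of the prime factors of
\(2\). So the compactness theorem applies. Note that \(u_\alpha\) and
\(2/u_\alpha\) are comaximal elements of \(E\).

Let \(U\) be the multiplicative set generated by the \(u_\alpha\), and put
\[
  D=E+Y\,(U^{-1}E)[Y]=\bigcup_{u\in U}E[Y/u].
\]
This domain is integrally closed. Write \((X)_d=X(X-1)\cdots(X-d+1)\), and let
\(w=w(d)\) be the exponent of \(2\) in \(d!\). We claim that
\[
  B=\bigoplus_{d\ge0}J_d\,(X)_d,\qquad J_d=\bigcup_\alpha u_\alpha^{-w(d)}D .
\]

For each prime \(\fn\) of \(E\) containing \(2\), the map
\(\Z\to E_\fn/2^wE_\fn\) is onto. Hence \((a)_d\in2^wE\) for \(a\in E\). Since
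\(D=E+u_\alpha^wD\), it follows that \(u_\alpha^{-w}(X)_d\in B\).

Conversely, let \(f\in B\) have degree \(d\ge1\) and leading coefficient \(x\).
Finite differences give \(2^wx\in D\) and show that all coefficients of \(f\)
lie in \(E[1/2][Y]\). For large \(N\), the condition \(f(Y^N)\in D\) forces
\(x\in(U^{-1}E)[Y]\). So \(u_\alpha^jx\in D\) for some \(\alpha\) and
\(j\ge w\). As \(u_\alpha^jE+2^wE=u_\alpha^wE\), we get \(x\in J_d\). The claim
follows by induction on the degree.

Each \(J_d\) is flat, and \(J_0=J_1=D\). For \(d\ge2\) the chain defining
\(J_d\) is strictly increasing, because \(E\) is a retract of \(D\). Now apply
Lemma~\ref{lem:osofsky}.
\end{proof}

\begin{proposition}\label{prop:nonflatex}
For \(1\le m\le\infty\) and \(0\le r\le\infty\), there is an integrally closed
domain \(D\) with \(\fd\Int(D)=m\) and \(\pd\Int(D)=m+r+1\).
\end{proposition}

\begin{proof}
Let \(k=\F_2\) and \(L=k(y)\). The index \(i\) runs over the integers with
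\(1\le i\le m\). Let \(\Gamma_1=\bigoplus_{\alpha<\kappa_r}\Q\), ordered by the
first nonzero coordinate, and let \(\Gamma_i=\Q\) for \(i\ge2\). The standard
basis of \(\Gamma_1\) is strictly decreasing and coinitial among the positive
elements. Form the monoid algebras \(T_i=L[\Gamma_i^{\ge0}]\) and
\(T=\bigotimes_LT_i\), with monomials written \(t^\gamma\). Let \(M_i\) and
\(M\) be the ideals spanned by their nonconstant monomials, and put
\[
  D=k+M .
\]
The ring \(T\) is integrally closed, since its monoid is saturated in a
torsion-free group. As \(k\) is algebraically closed in \(L\), the domain \(D\)
is integrally closed too.

We first compute \(B\). Let \(f\in B\) have degree \(d\), and write
\(\Delta_d=X^N\delta(X)\) in \(k[X]\) with \(\delta(0)\ne0\). The polynomials
\(\delta(X)\) and \(\delta(yX)\) are coprime in \(L[X]\). Applying
\eqref{eq:cramer} to \(t^\gamma\) and \(yt^\gamma\), we find
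\(t^{N\gamma}f\in T[X]\) for every monomial \(t^\gamma\in M\). The groups
\(\Gamma_i\) are divisible, so this forces \(f\in T[X]\). A polynomial over
\(T\) lies in \(B\) exactly when its values at \(0\) and \(1\) lie in \(D\).
Therefore
\begin{equation}\label{eq:BT}
  B=D\oplus DX\oplus(X^2+X)T[X],\qquad T/D\cong k^{(\N)} .
\end{equation}

Next we resolve \(k\). For a finite nonempty set \(\sigma\) of indices, let
\(P_\sigma\) be the \(L\)-span of the monomials \(t^\gamma\in T\) with
\(\gamma_i>0\) for all \(i\in\sigma\). It is the directed union of the
corresponding ideals \(t^\gamma D\), of which there are at most \(\kappa_r\).
So \(P_\sigma\) is flat, and \(\pd P_\sigma\le r+1\) by \cite{Osofsky68}. Put
\(P_\emptyset=D\) and \(C_j=\bigoplus_{|\sigma|=j}P_\sigma\), with the
alternating sum of the inclusions as differential. In a monomial degree
\(\gamma\ne0\), the complex \(C\) is the augmented chain complex of a nonempty
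simplex, hence exact. In degree \(\gamma=0\) it is \(k\). Thus \(C\) is a flat
resolution of \(k\), and
\[
  \fd_Dk\le m,\qquad\pd_Dk\le m+r+1 .
\]

We show that both bounds are attained. For \(\sigma\ne\emptyset\), flatness
gives \(P_\sigma\otimes_DT=P_\sigma\). So \(C\otimes_DT\) is the tensor product
over \(L\) of the complexes \(M_i\to T_i\). Put \(W_i=L[\Gamma_i]/T_i\).
Tensoring \(M_i\to T_i\) with \(W_i\) over \(T_i\) gives the surjection
\(L[\Gamma_i]/M_i\to W_i\), whose kernel is \(L\). Let \(W_\sigma\) be obtained
from \(\bigotimes_LT_i\) by replacing \(T_i\) with \(W_i\) for \(i\in\sigma\).
By the K\"unneth formula, \(\Tor_j^D(k,W_\sigma)\) is \(L\) for
\(j=|\sigma|\) and zero otherwise. Hence \(\fd_Dk=m\), which also gives
\(\pd_Dk=\infty\) when \(m=\infty\).

Let \(m\) be finite and \(\sigma=\{2,\dots,m\}\). The module \(W_\sigma\) is
free over the subring \(D_1=k[\Gamma_1^{\ge0}]\) of \(D\). Suppose \(k\) has a
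projective \(D\)-resolution of finite length \(n\), and tensor it with
\(W_\sigma\). The result is a complex of projective \(D_1\)-modules in degrees
\(0,\dots,n\), whose only homology is \(L\cong k^{(\N)}\) in degree \(m-1\).
Its lower part splits off, so \(\pd_{D_1}k\le n-m+1\). But
Lemma~\ref{lem:osofsky}, applied to the kernel of \(D_1\to k\), gives
\(\pd_{D_1}k=r+2\). Hence \(\pd_Dk=m+r+1\).

By \eqref{eq:BT}, \(\pd B=m+r+1\) and \(\fd B\le m\), with equality if
\(m\ge2\). Finally, \(M\) is an int prime because \(y(X^2+X)\in B\), and
\(MD_M\) is not principal because \(M=M^2\). By Theorem~\ref{thm:flat}, \(B\)
is not flat. So equality also holds for \(m=1\).
\end{proof}

The last two domains show that, without tameness, the ideals \(\fa_q\) do not
decide either question.

\begin{proposition}\label{prop:wild}
There are two local domains, each with \(\Int(D)\ne D[X]\) and \(\fa_q=D\) for
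all \(q\), such that \(\Int(D)\) is not flat for the first and is free for the
second.
\end{proposition}

\begin{proof}
Let \(D_0\) be one of the rings
\[
  \F_2[\,y_i,\ x^jy_i^2 : i,j\ge1\,],\qquad
  \Z_{(2)}[\,y_i^j/j! : i,j\ge1\,].
\]
Let \((D,\fm)\) be its localization at the ideal generated by \(2\) and the
displayed generators. Let \(z\in\fm^{-1}\), and let \(y=y_n\) be a variable not
occurring in \(z\). Then \(szy\in D_0\) for some \(s\in D_0\setminus\fm\).
Taking the coefficient of \(y\) gives \(s|_{y=0}\,z\in D_0\), so \(z\in D\).
Since each \(\fb_q\) is \(\fm\) or \(D\), all \(\fa_q\) equal \(D\).

In the first ring, \(x\notin D\) and \(xa^2\in D\) for all \(a\in\fm\). So
\(x(X^2+X)^2\in B\). If \(B\) were flat, Lemma~\ref{lem:elliott}(1) would give
a finitely generated \(I\subseteq\fm\) containing every \(y_n^2\). But for
large \(n\), setting \(y_1=\dots=y_{n-1}=0\) kills \(I\) and not \(y_n^2\).

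In the second ring, \(a^j/j!\in D\) for all \(a\in\fm\). So \(B\) contains the
\(K\)-basis \(X^\epsilon(X^2-X)^j/j!\), with \(\epsilon\in\{0,1\}\) and
\(j\ge0\), of \(K[X]\). Suppose that
\[
  f=\sum_{j\ge n}(\alpha_j+\beta_jX)\frac{(X^2-X)^j}{j!}\in B,
\]
and let \(y\) be a variable not occurring in \(f\). The terms of order \(n\) in
\(f(y)\) and \(f(1+y)\) are \(\pm\alpha_ny^n/n!\) and
\((\alpha_n+\beta_n)y^n/n!\), and there are no lower terms. Comparing
coefficients as above gives \(\alpha_n,\beta_n\in D\). By induction, our
\(K\)-basis is a \(D\)-basis of \(B\).
\end{proof}

\section{The Possible Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:projfree}.

The pairs listed in (2) are realized by \(\Z\) and by
Propositions~\ref{prop:flatex} and~\ref{prop:nonflatex}. Since always
\(\fd B\le\pd B\), it remains to show that \(1\le n=\pd B<\infty\) implies
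\(\fd B<n\). It suffices to do so over \(R=D_\fm\), for an int prime \(\fm\).
Take a free resolution of \(B_\fm\) ending in an injection
\(\partial\colon F_n\to F_{n-1}\). Its cokernel \(Q\) is torsion-free.

Suppose \(v\in F_n\) and \(\partial v\in\fm F_{n-1}\). The coordinates of
\(\partial v\) generate a finitely generated ideal contained in \(\fm R\). By
Lemma~\ref{lem:vdm}(2) and (c), there is \(y\in K\setminus R\) with
\(y\,\partial v\in F_{n-1}\). Since \(Q\) is torsion-free, \(yv\in F_n\), and
so \(v\in\fm F_n\). Thus \(\partial\) is injective modulo \(\fm\). It is
therefore split injective on the span of any finite set of basis vectors. So
\(Q\) is a direct limit of projective modules, hence flat, and
\(\fd B_\fm\le n-1\).

For (3), let \(D\) be Noetherian and \(\fd B<\infty\). By
Theorem~\ref{thm:free}, it suffices to show that \(B\) is flat. Suppose instead
that \(m=\fd_RB_\fm\ge1\), where \(R=D_\fm\) and \(\fm=(\pi_1,\dots,\pi_r)\) is
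an int prime. The functor \(\Phi=\Tor_m^R(B_\fm,-)\) is left exact. It vanishes
on \(K/R\), since \(B_\fm\) is torsion-free and \(\fd K/R\le1\). By
Lemma~\ref{lem:vdm}(2) and (c), \(K/R\) contains a copy of \(D/\fm\). So
\(\Phi\) vanishes on all \(\fm\)-power torsion modules. It also vanishes on
\(R[1/\pi_i]\)-modules, by Lemma~\ref{lem:vdm}(2). For any module \(N\), the
kernel of \(N\to\bigoplus_iN[1/\pi_i]\) is \(\fm\)-power torsion. Hence
\(\Phi=0\), a contradiction.
\end{proof}

\begin{corollary}
The two questions of Problem \(19\) of \cite{CFFG} are equivalent for Mori
domains, but not for one-dimensional B\'ezout domains. Both have negative
answers in the class of integrally closed domains.
\end{corollary}

\section{Use of AI}

An AI system developed the results and proofs of this note and wrote the text,
starting from \cite{Ma} and using the sources cited. The arguments have not
been checked by a human reader or by a proof assistant.

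\begin{thebibliography}{99}

\bibitem{Bass}
H.~Bass, \emph{Big projective modules are free}, Illinois J. Math. \textbf{7}
(1963), 24--31.

\bibitem{CC}
P.-J.~Cahen and J.-L.~Chabert, \emph{Integer-Valued Polynomials}, Math. Surveys
Monogr. 48, Amer. Math. Soc., 1997.

\bibitem{CFFG}
P.-J.~Cahen, M.~Fontana, S.~Frisch, and S.~Glaz, \emph{Open problems in
commutative ring theory}, in: Commutative Algebra, Springer, 2014, 353--375.

\bibitem{CLT}
P.-J.~Cahen, A.~Loper, and F.~Tartarone, \emph{Integer-valued polynomials and
Pr\"ufer \(v\)-multiplication domains}, J. Algebra \textbf{226} (2000),
765--787.

\bibitem{Elliott}
J.~Elliott, \emph{Integer-valued polynomial rings, \(t\)-closure, and
associated primes}, Comm. Algebra \textbf{39} (2011); arXiv:1105.0142.

\bibitem{Gilmer}
R.~Gilmer, \emph{Pr\"ufer domains and rings of integer-valued polynomials},
J. Algebra \textbf{129} (1990), 502--517.

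\bibitem{Kaplansky}
I.~Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc.
Amer. Math. Soc. \textbf{1} (1950), 356--357.

\bibitem{Ma}
H.~Ma, \emph{A counterexample to Problem 19 on integer-valued polynomial
rings}, arXiv:2604.05922 (2026).

\bibitem{OhmRush}
J.~Ohm and D.~E.~Rush, \emph{Content modules and algebras}, Math. Scand.
\textbf{31} (1972), 49--68.

\bibitem{Osofsky67}
B.~L.~Osofsky, \emph{Global dimension of valuation rings}, Trans. Amer. Math.
Soc. \textbf{127} (1967), 136--149.

\bibitem{Osofsky68}
B.~L.~Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J.
\textbf{32} (1968), 315--322.

\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
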